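\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=2.35cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\def\PrBu{\mathsf{PrBuGlobHyp}}
\def\PreSymp{\mathsf{PreSymp}}
\def\astAlg{{^\ast}\mathsf{Alg}}
\def\PhSp{\mathfrak{PhSp}}
\def\CCR{\mathfrak{CCR}}
\def\QFT{\mathfrak{A}}
\def\bbR{\mathbb{R}}
\def\bbC{\mathbb{C}}
\def\bbZ{\mathbb{Z}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\II{\mathcal{I}}
\def\kin{\mathrm{kin}}
\def\inv{\mathrm{inv}}
\def\Con{\mathrm{Con}}
\def\Hom{\mathrm{Hom}}
\def\supp{\mathrm{supp}}
\def\dd{\mathrm{d}}
\def\g{\mathfrak{g}}
\def\sk{\vspace{2mm}}
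\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A short proof of local covariance for\\ quantized Abelian principal connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Benini, Dappiaggi and Schenkel on quantized Abelian principal connections over globally hyperbolic spacetimes: The theory is functorial and causal, it satisfies the time-slice axiom, and for the structure group $U(1)$ it also becomes local once the electric charges are set to zero. Locality is read off from a single identity, which recovers a closed compactly supported form from its codifferential by either Green's operator. The topological input to the time-slice axiom is supplied by the flow of one vector field. We compute neither the space of gauge invariant observables nor the radical of its presymplectic structure, and we use no sheaf cohomology and no Poincar\'e duality.
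\end{abstract}


\section{Introduction}
In the framework of Brunetti, Fredenhagen and Verch \cite{BFV}, a quantum field theory is a functor from globally hyperbolic spacetimes to unital $\ast$-algebras. One asks that causally disjoint regions give commuting subalgebras (causality), that a region containing a Cauchy surface gives an isomorphism (time-slice axiom), and that every embedding gives an injection (locality). For electromagnetism the last requirement fails, as was shown by Dappiaggi and Lang \cite{DL} and explained through Gauss' law by Sanders, Dappiaggi and Hack \cite{SDH}. Benini, Dappiaggi and Schenkel \cite{BDS} formulated the theory on arbitrary principal bundles with an Abelian structure group $G$, taking all gauge transformations into account. Their main result has two parts \cite[Theorems 5.9 and 7.4]{BDS}. For every $G$, the gauge invariant affine observables yield a functor $\QFT$ which satisfies causality and the time-slice axiom. For $G=U(1)$, dividing out the electric charges yields a functor $\QFT^0$ which satisfies all three axioms.
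\sk

The proof in \cite{BDS} rests on the fact that the kernel of a presymplectic map lies in the radical. The gauge invariant observables are first classified by sheaf cohomology and Poincar\'e duality. The radical is then determined from this classification and from the exact sequence of the causal propagator, and finally injectivity is tested on the radical. The time-slice axiom for $\QFT$ uses the radical and Poincar\'e duality once more. The radical keeps its central place in the later literature. In \cite{BDHS}, which treats exponentiated observables, the sheaf argument is replaced by a \v{C}ech computation. Benini's thesis \cite[Section 4.2]{Benini} presents the $U(1)$ theorem again, along with an analysis of the degeneracies of the presymplectic structure. Fewster and Lang \cite{FL} obtain a closely related local theory, without bundles, by dividing out the radical.
\sk

The purpose of this paper is to show that these computations can be omitted. An observable vanishes in the charge-zero theory precisely if it is the curvature smeared with a closed compactly supported two-form $\alpha$. Its linear part is then $\delta\alpha$, and the retarded and advanced Green's operators $E^\pm$ give
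\[
\alpha=\dd E^+(\delta\alpha)=\dd E^-(\delta\alpha)~.
\]
So $\alpha$ is supported both in the future and in the past of $\supp(\delta\alpha)$, and the observable vanishes already in every causally convex region in which it is localized. This is locality. The support argument is familiar for wave operators, see the proof of \cite[Theorem 3.4.7]{BGP}. Our point is that it applies to the relations defining $\QFT^0$, and that nothing else is needed. For the time-slice axiom we keep the usual cutoff construction \cite{Dimock}, in the form used in \cite[Theorem 5.8]{BDS}. The cohomological arguments are replaced by a diffeomorphism from the region onto the whole spacetime which fixes a prescribed compact set.
\sk

Section \ref{sec:prelim} lists the standard facts we use and constructs this diffeomorphism. Section \ref{sec:object} defines the two phase spaces. In Section \ref{sec:functor} we prove functoriality, causality and locality. In Section \ref{sec:timeslice} we prove the time-slice axiom and quantize, arriving at the main result, Theorem \ref{theo:main}. It contains both theorems quoted above, with $U(1)$ replaced by any compact Abelian Lie group. We take the definitions from \cite{BDS}, but rely on none of its results.


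\section{\label{sec:prelim}Geometric preliminaries}
As in \cite{BDS}, spacetimes are oriented, time-oriented and of finite type, meaning that they have a finite good cover. The last assumption enters only in Lemma \ref{lem:inv} b). On spaces of forms, the subscript $0$ indicates compact support and the subscript $\dd$ indicates closed forms.

\subsection{Spacetimes}
A {\bf Cauchy surface} is a subset which each inextensible timelike curve meets exactly once, and a spacetime possessing one is {\bf globally hyperbolic}. We write $J^\pm$ and $I^\pm$ for the causal and the chronological future/past. Two standard properties of a globally hyperbolic spacetime will be used.
\begin{itemize}
\item[(G1)] For compact sets $K,K'$ and a Cauchy surface $\Sigma$, the sets $J^+(K)\cap J^-(K')$ and $J^\pm(K)\cap J^\mp(\Sigma)$ are compact \cite[Appendix A.5]{BGP}.
\item[(G2)] The spacetime can be written as $\bbR\times\Sigma$, such that $\partial_t$ is future directed timelike and each $\Sigma_t:=\{t\}\times\Sigma$ is a smooth spacelike Cauchy surface \cite{BS}.
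\end{itemize}
By a {\bf region} in a globally hyperbolic spacetime $M$ we mean an open subset $U$ which is globally hyperbolic and causally compatible, that is, $J_U^\pm(x)=J_M^\pm(x)\cap U$ for all $x\in U$.

Parts a) and b) of the next lemma are well known, see \cite[Appendix A.1]{FV} for b). Part c) refines the usual projection onto a Cauchy surface along a timelike flow \cite[Proposition 14.31]{ONeill}.

\begin{lem}\label{lem:geo}
Let $U\subseteq M$ be a region, written as $U=\bbR\times\Sigma$ according to (G2).
\begin{itemize}
\item[a)] A causal curve in $M$ with both endpoints in $U$ lies in $U$.
\end{itemize}
If $U$ contains a Cauchy surface of $M$, then moreover:
\begin{itemize}
\item[b)] Each $\Sigma_t$ is a Cauchy surface of $M$.
\item[c)] For every compact $K\subseteq U$ there is a diffeomorphism $\Phi:U\to M$ which is the identity near $K$.
\end{itemize}
\end{lem}
\begin{proof}
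Proof of a): Let $\gamma$ be future directed from $p\in U$ to $q\in U$. By causal compatibility, a point of $\gamma$ lies in the open set $U$ if and only if it lies in the compact set $J_U^+(p)\cap J_U^-(q)$. So $\gamma^{-1}[U]$ is open and closed, and hence it is the whole parameter interval.

Proof of b): An inextensible timelike curve in $M$ meets $U$ by hypothesis. By a), its part in $U$ is a single curve. This curve is inextensible in $U$, so it meets $\Sigma_t$ exactly once.

Proof of c): Choose a compact neighborhood $C=[-T,T]\times L$ of $K$ in $U$ and a function $b\in C_0^\infty(U)$ with $0\leq b\leq 1$ and $b=1$ on $C$. Let $Z$ be a future directed timelike vector field on $M$, of unit length in some complete Riemannian metric. The field $Y:=b\,\partial_t+(1-b)\,Z$ is timelike, and it is complete because it is bounded. Its integral curves are inextensible, so by b) each of them crosses $\Sigma_0$ exactly once, and it does so transversally. Therefore the flow of $Y$ defines a bijective local diffeomorphism
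\begin{equation}
\Phi:\bbR\times\Sigma\to M~,\qquad (t,x)\mapsto \mathrm{Fl}^Y_t(0,x)~.
\end{equation}
It is the identity on $C$, where $Y=\partial_t$.
\end{proof}

\subsection{Green's operators}
Let $\ip{\beta}{\beta'}:=\int_M\beta\wedge\ast\beta'$ and let $\delta$ be the formal adjoint of $\dd$. On a globally hyperbolic spacetime, $\square:=\dd\delta+\delta\dd$ has unique {\bf Green's operators}. These are linear maps $E^\pm:\Omega_0^k(M)\to\Omega^k(M)$ with
\begin{equation}
\square E^\pm\beta=E^\pm\square\beta=\beta~,\qquad \supp(E^\pm\beta)\subseteq J^\pm(\supp(\beta))~.
\end{equation}
The difference $E:=E^+-E^-$ is formally skew-adjoint \cite[Section 3.4]{BGP}, and $E^\pm$ commute with $\dd$ and $\delta$ \cite[Proposition 2.1]{Pfenning}. For compactly supported forms it follows that
\begin{subequations}
\begin{align}
\dd E^\pm\delta\alpha&=\alpha\qquad\text{if }\dd\alpha=0~,\label{eqn:closed}\\
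\delta\dd E^\pm j&=j\qquad\text{if }\delta j=0~,\label{eqn:coclosed}
\end{align}
\end{subequations}
since the left hand sides equal $E^\pm\square\alpha$ and $E^\pm\square j$. All of this applies componentwise to vector valued forms.

\subsection{Principal connections}
We fix an Abelian Lie group $G$ with Lie algebra $\g$ and Maurer--Cartan form $\mu_G$. We also fix a bi-invariant pseudo-Riemannian metric on $G$, regarded as a symmetric isomorphism $h:\g\to\g^\ast$.

\begin{defi}
The objects $\Xi=(M,P)$ of the category $G{-}\PrBu$ are principal $G$-bundles $P$ over globally hyperbolic spacetimes $M$. The morphisms $f:\Xi_1\to\Xi_2$ are the equivariant smooth maps $P_1\to P_2$ which cover an orientation and time-orientation preserving isometry of $M_1$ onto a region in $M_2$.
\end{defi}

When discussing a morphism, we identify $M_1$ with its image and extend compactly supported forms from $M_1$ to $M_2$ by zero.

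We recall from \cite[Chapter II]{KN} that the principal connections on $P$ form a nonempty affine space $\Con(P)$ over $\Omega^1(M,\g)$. The curvature $\FF:\Con(P)\to\Omega^2(M,\g)$ satisfies $\FF(\omega+a)=\FF(\omega)+\dd a$. Gauge transformations correspond to maps $u\in C^\infty(M,G)$ and act by adding the closed one-forms $u^\ast\mu_G$. The pull-back of connections along a morphism $f$ satisfies
\begin{equation}\label{eqn:pullback}
f^\ast(\omega+a)=f^\ast\omega+a\vert_{M_1}~,\qquad \FF_1(f^\ast\omega)=\FF_2(\omega)\vert_{M_1}~.
\end{equation}


\section{\label{sec:object}The phase spaces for an object}
Given $\Xi=(M,P)$, let $\EE^\kin$ be the vector space of all functionals $\varphi:\Con(P)\to\bbR$ such that
\begin{equation}
\varphi(\omega+a)=\varphi(\omega)+\ip{\varphi_V}{a}\qquad\text{for all $\omega$ and $a$}~,
\end{equation}
with some $\varphi_V\in\Omega_0^1(M,\g^\ast)$, the {\bf linear part} of $\varphi$. The map $\varphi\mapsto\varphi_V$ is onto $\Omega_0^1(M,\g^\ast)$ and its kernel consists of the constants. The gauge invariant functionals form the subspace
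\begin{equation}
\EE^\inv:=\big\{\varphi\in\EE^\kin:\ip{\varphi_V}{u^\ast\mu_G}=0\text{ for all }u\in C^\infty(M,G)\big\}~.
\end{equation}
For $\alpha\in\Omega_0^2(M,\g^\ast)$, the smeared curvature $\FF^\ast(\alpha):=\ip{\alpha}{\FF(\,\cdot\,)}$ has linear part $\delta\alpha$. It lies in $\EE^\inv$, because $u^\ast\mu_G$ is closed.

\begin{defi}
The {\bf phase space} is $\EE:=\EE^\inv/\II$ and the {\bf charge-zero phase space} is $\EE^0:=\EE^\inv/\II^0$, where
\begin{equation}
\II:=\FF^\ast\big[\dd\Omega_0^1(M,\g^\ast)\big]~\subseteq~\II^0:=\FF^\ast\big[\Omega_{0,\dd}^2(M,\g^\ast)\big]~.
\end{equation}
\end{defi}

Since $\FF^\ast(\dd\eta)=\ip{\eta}{\delta\FF(\,\cdot\,)}$, the first quotient imposes Maxwell's equation $\delta\FF(\omega)=0$. The second one removes in addition the observables which measure the electric charge, i.e.\ the cohomology class of $\ast\FF(\omega)$.

\begin{rem}
These are the spaces of \cite{BDS}. There, connections are viewed as sections of an affine bundle, and $\EE^\kin$ is a quotient of the compactly supported sections of its vector dual. Relative to any connection $\omega_0$, such a section is a pair $(c,j)\in C_0^\infty(M)\times\Omega_0^1(M,\g^\ast)$, and it defines the functional $\omega_0+a\mapsto\int_M\mathrm{vol}\,c+\ip{j}{a}$. The quotient is by the pairs with $j=0$ and $\int_M\mathrm{vol}\,c=0$, which are exactly those defining the zero functional. The conventions of \cite{BDS} reverse the sign of all linear parts. This affects neither the spaces above nor the form $\tau$ below.
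\end{rem}

\begin{lem}\label{lem:inv}
Let $\varphi\in\EE^\inv$.
\begin{itemize}
\item[a)] $\varphi_V$ annihilates all exact forms in $\Omega^1(M,\g)$, that is, $\delta\varphi_V=0$.
\item[b)] If $G$ is compact, then $\varphi_V$ annihilates all closed forms in $\Omega^1(M,\g)$.
\end{itemize}
\end{lem}
\begin{proof}
Proof of a): For $\chi\in C^\infty(M,\g)$ and $u=\exp\circ\chi$ we have $u^\ast\mu_G=\dd\chi$.

Proof of b): Let $\xi\in\ker(\exp)$ and let $\theta$ be a closed real one-form with integer periods. With one base point $x_0$ in each component of $M$, the map $u(x):=\exp\big(\xi\int_{x_0}^x\theta\big)$ is well-defined and $u^\ast\mu_G=\xi\,\theta$. It remains to see that these forms span $\Omega^1_\dd(M,\g)$. The $\xi$ span $\g$, since the identity component of $G$ is a torus. The $\theta$ span $\Omega^1_\dd(M)$, since by de Rham's theorem the periods identify $H^1_{\mathrm{dR}}(M)$ with $\Hom(H_1(M,\bbZ),\bbR)$, and $H_1(M,\bbZ)$ is finitely generated.
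\end{proof}

\begin{propo}\label{propo:tau}
The antisymmetric bilinear form $\tau(\varphi,\psi):=\ip{\varphi_V}{h^{-1}E\psi_V}$ on $\EE^\inv$ descends to $\EE$. If $G$ is compact, it descends to $\EE^0$.
\end{propo}
\begin{proof}
Let $\psi=\FF^\ast(\alpha)$ with $\dd\alpha=0$. By (\ref{eqn:closed}), the form $E\psi_V=E\delta\alpha$ is closed. If $\alpha=\dd\eta$ with $\eta$ compactly supported, it is even exact, since $E\delta\dd\eta=-\dd E\delta\eta$. Both claims now follow from Lemma \ref{lem:inv}.
\end{proof}


\section{\label{sec:functor}The phase space functors and the locality property}
For a morphism $f:\Xi_1\to\Xi_2$ we define $f_\ast:\EE_1^\kin\to\EE_2^\kin$ by $f_\ast\varphi:=\varphi\circ f^\ast$. By (\ref{eqn:pullback}), this map preserves constants, extends linear parts by zero and satisfies $f_\ast\FF_1^\ast(\alpha)=\FF_2^\ast(\alpha)$ for all $\alpha\in\Omega_0^2(M_1,\g^\ast)$. A functional is determined by its linear part up to a constant, so
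\begin{equation}\label{eqn:image}
f_\ast\text{ is injective, with image }\big\{\psi\in\EE_2^\kin:\supp(\psi_V)\subseteq M_1\big\}~.
\end{equation}
Let $\PreSymp$ be the category of real vector spaces with an antisymmetric bilinear form. Its morphisms are all linear maps preserving these forms.

\begin{propo}\label{propo:functor}
The spaces $(\EE,\tau)$ and the maps induced by $f_\ast$ define a covariant functor $\PhSp:G{-}\PrBu\to\PreSymp$. For compact $G$, the spaces $(\EE^0,\tau)$ define in the same way a functor $\PhSp^0$. For both functors, the images of the phase spaces of two causally disjoint regions are $\tau$-orthogonal.
\end{propo}
\begin{proof}
The maps $f_\ast$ respect composition and identities. They preserve $\EE^\inv$, because maps $M_2\to G$ restrict to $M_1$. They preserve $\II$ and $\II^0$, because $f_\ast\FF_1^\ast(\alpha)=\FF_2^\ast(\alpha)$. By causal compatibility, $\beta\mapsto(E_2^\pm\beta)\vert_{M_1}$ are Green's operators on $M_1$. By uniqueness they equal $E_1^\pm$, so $f_\ast$ preserves $\tau$. The last claim holds because $E\psi_V$ is supported in $J^+(\supp(\psi_V))\cup J^-(\supp(\psi_V))$.
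\end{proof}

We now come to the central step.

\begin{theo}\label{theo:local}
Let $G$ be any Abelian Lie group, $f:\Xi_1\to\Xi_2$ a morphism and $\varphi\in\EE_1^\kin$. If $f_\ast\varphi=\FF_2^\ast(\alpha)$ with $\alpha\in\Omega^2_{0,\dd}(M_2,\g^\ast)$, then $\supp(\alpha)\subseteq M_1$ and $\varphi=\FF_1^\ast(\alpha)$. In particular, for compact $G$ the map $\PhSp^0(f)$ is injective.
\end{theo}
\begin{proof}
Taking linear parts gives $\varphi_V=\delta\alpha$. So $\alpha=\dd E_2^+\varphi_V=\dd E_2^-\varphi_V$ by (\ref{eqn:closed}), and Lemma \ref{lem:geo} a) yields
\begin{equation}
\supp(\alpha)\subseteq J^+_{M_2}\big(\supp(\varphi_V)\big)\cap J^-_{M_2}\big(\supp(\varphi_V)\big)\subseteq M_1~.
\end{equation}
Hence $f_\ast\varphi=f_\ast\FF_1^\ast(\alpha)$, and $\varphi=\FF_1^\ast(\alpha)$ by (\ref{eqn:image}).
\end{proof}

The same theorem measures the failure of locality for $\PhSp$. The corresponding criterion for exponentiated observables is due to \cite{BDHS}.

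\begin{cor}\label{cor:kernel}
The kernel of $\PhSp(f)$ is isomorphic to the kernel of the map $H^2_{0}(M_1,\g^\ast)\to H^2_{0}(M_2,\g^\ast)$ which extension by zero induces in compactly supported de Rham cohomology.
\end{cor}
\begin{proof}
By (\ref{eqn:closed}), $\FF^\ast$ is injective on closed forms. It therefore induces a natural isomorphism $H_0^2(M,\g^\ast)\simeq\II^0/\II\subseteq\EE$. By Theorem \ref{theo:local}, the kernel of $\PhSp(f)$ lies in $\II_1^0/\II_1$.
\end{proof}


\section{\label{sec:timeslice}The time-slice axiom and $\CCR$-quantization}
\begin{theo}\label{theo:timeslice}
Let $f:\Xi_1\to\Xi_2$ be a morphism such that $M_1$ contains a Cauchy surface of $M_2$. Then $\PhSp(f)$ is an isomorphism. For compact $G$, so is $\PhSp^0(f)$.
\end{theo}
\begin{proof}
We begin with injectivity. For $\PhSp^0(f)$ this is Theorem \ref{theo:local}, and for $\PhSp(f)$ we use Corollary \ref{cor:kernel}. Suppose that $\alpha\in\Omega_0^2(M_1,\g^\ast)$ equals $\dd\eta$ with $\eta\in\Omega_0^1(M_2,\g^\ast)$. By Lemma \ref{lem:geo} c) there is a diffeomorphism $\Phi:M_1\to M_2$ which is the identity near $\supp(\alpha)$. Then $\alpha=\Phi^\ast\alpha=\dd\Phi^\ast\eta$, and $\Phi^\ast\eta$ has compact support in $M_1$. So the kernel is trivial.
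\sk

For surjectivity of both maps it suffices to show that $\EE_2^\inv=f_\ast[\EE_1^\inv]+\II_2$. Write $M_1=\bbR\times\Sigma$ as in (G2). By Lemma \ref{lem:geo} a) and b), each inextensible future directed timelike curve in $M_2$ meets first $\Sigma_{-1}$ and then $\Sigma_1$. Hence the open sets $I_{M_2}^+(\Sigma_{-1})$ and $I_{M_2}^-(\Sigma_1)$ cover $M_2$. Their intersection lies in $M_1$ by Lemma \ref{lem:geo} a). Let $\chi^+,\chi^-$ be a partition of unity subordinate to this cover. Given $\varphi\in\EE_2^\inv$, we put
\begin{equation}
\eta:=\chi^+\,E_2^-\varphi_V+\chi^-\,E_2^+\varphi_V~,\qquad \psi:=\varphi-\FF_2^\ast(\dd\eta)\in\EE_2^\inv~,
\end{equation}
where $\eta$ has compact support by (G1). Near any point outside $M_1$, one of $\chi^\pm$ vanishes, so $\eta$ equals $E_2^+\varphi_V$ or $E_2^-\varphi_V$. There $\psi_V=\varphi_V-\delta\dd\eta$ vanishes, by Lemma \ref{lem:inv} a) and (\ref{eqn:coclosed}). Thus $\psi=f_\ast\psi'$ for some $\psi'\in\EE_1^\kin$, by (\ref{eqn:image}).

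To see that $\psi'$ is gauge invariant, take a diffeomorphism $\Phi:M_1\to M_2$ which is the identity near $\supp(\psi_V)$. Any $u\in C^\infty(M_1,G)$ agrees near this set with $v:=u\circ\Phi^{-1}\in C^\infty(M_2,G)$. Hence $\ip{\psi'_V}{u^\ast\mu_G}=\ip{\psi_V}{v^\ast\mu_G}=0$.
\end{proof}

Let $\astAlg$ be the category of unital complex $\ast$-algebras and unital $\ast$-homomorphisms. The functor $\CCR:\PreSymp\to\astAlg$ sends $(V,\tau)$ to the complex tensor algebra of $V$, with the elements of $V$ hermitian, modulo the relations $vw-wv=i\,\tau(v,w)\,\mathbf{1}$. Morphisms act on the generators. We need the following standard fact.

\begin{lem}\label{lem:ccr}
A morphism $L$ in $\PreSymp$ is injective if and only if $\CCR(L)$ is injective.
\end{lem}
\begin{proof}
Consider the Lie algebra $V_\bbC\oplus\bbC z$ with $z$ central and $[v,w]=i\,\tau(v,w)\,z$. By the Poincar\'e--Birkhoff--Witt theorem, the ordered monomials in a totally ordered basis of $V$ form a $\bbC[z]$-basis of its enveloping algebra. So they form a basis of the quotient by $z-\mathbf{1}$, which is $\CCR(V,\tau)$. In particular $V$ embeds into $\CCR(V,\tau)$, which gives one implication. Conversely, an injective $L$ maps an ordered basis to part of an ordered basis, so $\CCR(L)$ maps distinct basis monomials to distinct basis monomials.
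\end{proof}

We can now state the theorem of Benini, Dappiaggi and Schenkel and complete its proof.

\begin{theo}\label{theo:main}
Let $G$ be an Abelian Lie group with a bi-invariant pseudo-Riemannian metric.
\begin{itemize}
\item[a)] The covariant functor $\QFT:=\CCR\circ\PhSp:G{-}\PrBu\to\astAlg$ has the following properties.
\begin{itemize}
\item[(i)] Causality: If the morphisms $f_1:\Xi_1\to\Xi_3$ and $f_2:\Xi_2\to\Xi_3$ embed $M_1$ and $M_2$ as causally disjoint regions of $M_3$, then the images of $\QFT(f_1)$ and $\QFT(f_2)$ commute.
\item[(ii)] Time-slice axiom: If $f:\Xi_1\to\Xi_2$ embeds $M_1$ as a region containing a Cauchy surface of $M_2$, then $\QFT(f)$ is an isomorphism.
\end{itemize}
\item[b)] If $G$ is compact, in particular if $G=U(1)$, then $\QFT^0:=\CCR\circ\PhSp^0$ is a locally covariant quantum field theory. That is, it satisfies (i), (ii) and
\begin{itemize}
\item[(iii)] Locality: $\QFT^0(f)$ is injective for every morphism $f$.
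\end{itemize}
\end{itemize}
\end{theo}
\begin{proof}
In (i), the generators of the two images commute by Proposition \ref{propo:functor}. Property (ii) follows from Theorem \ref{theo:timeslice}, since functors preserve isomorphisms. Property (iii) follows from Theorem \ref{theo:local} and Lemma \ref{lem:ccr}.
\end{proof}

\begin{rem}
For $\g\neq\{0\}$ the functor $\QFT$ itself violates (iii). Following \cite[Remark 5.6]{BDS}, take the trivial bundle over Minkowski spacetime $M_2$ of dimension $m\geq4$. Restrict it to the region $M_1\simeq\bbR^2\times S^{m-2}$ of points spacelike to the origin. The Poincar\'e lemma for compact supports gives $H_0^2(M_1,\g^\ast)\simeq\g^\ast$ and $H_0^2(M_2,\g^\ast)=\{0\}$. By Corollary \ref{cor:kernel} and Lemma \ref{lem:ccr}, the inclusion induces a non-injective algebra homomorphism.
\end{rem}

\begin{rem}
The explicit descriptions of $\EE^\inv$ and of the radical in \cite[Section 4]{BDS} are separate results, which played no role above. For compact $G$ they can be recovered quickly. By Lemma \ref{lem:inv} b), gauge invariant affine observables do not distinguish connections with equal curvature, and Poincar\'e duality turns this into $\EE^\inv=\{\varphi:\varphi_V\in\delta\Omega_0^2(M,\g^\ast)\}$. If $\psi\in\EE^\inv$ is $\tau$-orthogonal to all smeared curvatures, then $\dd E\psi_V=0$. The form $\alpha:=\dd E^+\psi_V=\dd E^-\psi_V$ is then closed and, by (G1), compactly supported. By (\ref{eqn:coclosed}), $\psi-\FF^\ast(\alpha)$ is constant. Together with Proposition \ref{propo:tau}, this shows that the radical of $\tau$ on $\EE^\inv$ is $\bbR\oplus\II^0$.
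\end{rem}


\end{document}
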